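\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Counting Non-homotopic Loops with a Shortest Equator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Consider loops with a common base point in the plane with two punctures.
Bla\v{z}ej, Opler, \v{S}ileikis and Valtr [\emph{Graph Drawing 2021}] proved
that a family of pairwise non-homotopic loops has size $e^{O(\sqrt{k})}$ if
each loop meets itself and every other loop fewer than $k$ times. When the base
point is a puncture, the condition on self-intersections suffices. We give a
short elementary proof of both statements. We leave the loops where they are
and join the punctures and the point at infinity by three paths that cross the
loops as rarely as possible. The triangle inequality then yields a description
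of the homotopy class of an average loop by $O(\sqrt{k})$ bits.
\keywords{graph drawing, non-homotopic loops, curve intersections, shortest paths}
\end{abstract}

\section{Introduction}

The crossing lemma~\cite{ACNS,Leighton} fails for multigraphs, since parallel
edges can be drawn side by side. Pach, Tardos and T\'oth~\cite{PTT} found a
version that holds when no two edges are homotopic. Their work raised the
question of how many non-homotopic loops can be drawn with few intersections.

Let $V_n=\{v_1,\dots,v_n\}$ consist of $n$ points of $\R^2$. A \emph{loop} with
\emph{base point} $b$ is a continuous map $\ell:[0,1]\to\R^2$ that starts and
ends at $b$ and avoids $V_n$ on $(0,1)$. Two such loops are \emph{homotopic} if
one can be deformed continuously into the other through loops with base
point~$b$. We speak of \emph{$v$-loops} if the base point is $v:=v_1$, and of
\emph{$x$-loops} if it is a fixed point $x\notin V_n$. The
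\emph{self-intersections} of $\ell$ are the solutions of $\ell(t)=\ell(u)$ with
$0<t<u<1$. The \emph{intersections} of two loops $\ell,\ell'$ are the solutions
of $\ell(t)=\ell'(u)$ with $0<t,u<1$. For an integer $k\ge1$, consider families
of pairwise non-homotopic loops with fewer than $k$ self-intersections per loop
and fewer than $k$ intersections per pair. Their maximum size is denoted by
$f(n,k)$ for $x$-loops and by $g(n,k)$ for $v$-loops.

Pach, Tardos and T\'oth~\cite{PTT} showed that
\begin{equation}\label{eq:PTT}
  2^{\Omega(\sqrt{k})}\le f(2,k)\le 2^{(2k)^4}.
\end{equation}
An earlier argument of Juvan, Malni\v{c} and Mohar~\cite{JMM} gives
$f(2,k)\le k^{O(k^2)}$. For general $n$, Gir\~ao, Illingworth, Scott and
Wood~\cite{GISW} obtained $f(n,k)\le 2^{O(nk)}$. Our subject is the following
theorem of Bla\v{z}ej, Opler, \v{S}ileikis and Valtr~\cite{BOSV}, which we
reprove in Section~\ref{sec:theorem}.

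\begin{theorem}\label{thm:main}
For $n=2$, the $v$-loops with fewer than $k$ self-intersections belong to
$e^{O(\sqrt{k})}$ homotopy classes, and hence $g(2,k)=e^{O(\sqrt{k})}$.
Moreover, $f(2,k)=e^{O(\sqrt{k})}$.
\end{theorem}

By \eqref{eq:PTT}, the exponent in the bound on $f(2,k)$ has the right order.

The proof in~\cite{BOSV} records how a loop crosses an \emph{equator}, a closed
curve through $v_1$, $v_2$ and infinity. It tightens the loops, characterizes
homotopy in terms of the resulting words, finds subwords that force
intersections, and estimates multinomial coefficients. A separate reduction,
with its own lemmas on spirals, leads from $v$-loops to $x$-loops.

Related bounds are known for closed curves on surfaces. Aougab, Gaster, Patel
and Sapir~\cite{AGPS} constructed a hyperbolic metric in which a given curve
with $k$ self-intersections has length $O(\sqrt{k})$. Aougab and
Souto~\cite{AS} obtained such a metric from circle packings and used it to
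count curves up to homeomorphism. Hubard and Parlier~\cite{HP} used hyperbolic
lengths to prove crossing inequalities for whole families, and deduced bounds
on the number of curves and arcs. Parlier~\cite{Parlier} bounded the number of
closed geodesics with at most $k$ self-intersections by $e^{O(\sqrt{k})}$ times
a polynomial in the length, by ordering lifts in a universal cover and counting
integer partitions.

Our proof chooses the equator to be \emph{shortest}, where the length of a path
is the number of times it crosses the given loops. After that, no loop has to
be tightened and no forced intersection has to be found. One estimate
(Proposition~\ref{prop:cost}), proved by the triangle inequality and a
geometric series, serves for both $v$-loops and $x$-loops. From topology we
need only general position, the Schoenflies theorem, and the classical fact on
three points of a sphere stated in Section~\ref{sec:theorem}. We do not
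optimize the constants.

Several ingredients are borrowed. Equators, induced words and their division
into two-letter pieces come from~\cite{BOSV}. Cuts adapted to the drawing are
used in~\cite{JMM,PTT,GISW}, and metrics adapted to a curve or to a whole
family in~\cite{AGPS,AS,HP}. Length measured by crossings is the cross-metric
of Colin de Verdi\`ere and Erickson~\cite{CE}, and Lemma~\ref{lem:equator} is a
standard uncrossing argument. The final estimate balances distance layers at
the square-root scale, in the spirit of Lipton and Tarjan~\cite{LT}.

\section{Setup and Notation}

From now on $n=2$. We add a point $v_0$ at infinity, turning the plane into a
sphere, and call $v_0,v_1,v_2$ the \emph{obstacles}.

\subsection{General position}\label{ss:general}

A finite family of loops with a common base point is in \emph{general position}
if the loops are piecewise smooth, visit the base point only at their ends, and
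otherwise meet themselves and each other in finitely many transversal double
points, called \emph{crossings}.

A finite family with finitely many intersections and self-intersections is
brought into general position by the usual perturbation, which preserves
homotopy classes. The loops trace out a finite plane graph. We make its edges
polygonal, and near each vertex we separate the strands passing through it, so
that any two of them cross at most once there.

The new crossings are accounted for by old (self-)intersections, with one
exception. An $x$-loop may pass through $x$ at some time in $(0,1)$. When this
strand is moved off $x$, it may cross the ends of the loops at $x$, each at
most once. We count these extra crossings in Section~\ref{sec:theorem}.

\subsection{Equators and words}

An \emph{equator} is a simple closed curve on the sphere that contains the
three obstacles and, in the case of $x$-loops, avoids $x$. It bounds two open
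discs, the \emph{hemispheres}. The obstacles divide it into three open
\emph{gaps}. The gap from $v_i$ to $v_{i+1}$ (indices modulo $3$) has
label~$i$.

Suppose that a loop meets the gaps finitely often and changes hemisphere each
time. The labels of the gaps it crosses, read in order, form the word
\emph{induced} by the loop. This word may be empty, and adjacent letters in it
may be equal.

\section{Codes of loops}

A nonempty word over $\{0,1,2\}$ is \emph{alternating} if it is a prefix of
$abab\dots$ for some letters $a\ne b$. There are at most six alternating words
of each length. A \emph{code} is a sequence $c=(u_1,\dots,u_m)$ of $m\ge0$
alternating words, and we put
\[
  \cost(c):=\sum_{j=1}^m\bigl(1+\ln|u_j|\bigr),
\]
where $|u_j|$ is the number of letters of $u_j$. Up to a constant factor, this
is the number of bits needed to write $c$ down. A loop \emph{has code $c$} if
the concatenation $u_1\dots u_m$ arises from its induced word by zero or more
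\emph{cancellations}, each of which deletes two equal adjacent letters. For
example, one code of a loop inducing $01001212$ is $(01,\,1212)$.

\begin{lemma}\label{lem:count}
Fix a base point, an equator and a number $C\ge0$. The loops that have a code
of cost at most $C$ belong to at most $4e^{3C}$ homotopy classes.
\end{lemma}

\begin{proof}
A closed hemisphere is a disc, so two paths through its interior with the same
ends can be deformed into each other through such paths. In particular, the
part of a loop between two consecutive crossings of the same gap can be pushed
across that gap. Thus every cancellation is realized by a homotopy that keeps
the hemisphere in which the loop starts. Also, two loops that start into the
same hemisphere and induce the same word are homotopic: slide the crossing
points of one along the gaps onto those of the other, and then deform the parts
in between. Hence a code and one of the two hemispheres determine the homotopy
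class.

It remains to count the codes. Since $6e^{-3}\sum_{r\ge1}r^{-3}<1/2$, we have
\[
  \sum_{c}e^{-3\cost(c)}
  \le\sum_{m\ge0}\Bigl(6\sum_{r\ge1}e^{-3(1+\ln r)}\Bigr)^m\le2 .
\]
A code of cost at most $C$ contributes at least $e^{-3C}$ to the left-hand
side, so there are at most $2e^{3C}$ such codes. \qed
\end{proof}

With a suitable equator the codes are cheap on average, as we prove in
Section~\ref{sec:prop}.

\begin{proposition}\label{prop:cost}
Let $N,k\ge1$. Suppose that a family of $N$ $v$-loops, or of $N$ $x$-loops, is
in general position and has at most $kN^2$ crossings in total. Then there is an
equator for which the loops have codes of total cost at most $76N\sqrt{k}$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:theorem}

\paragraph{The case of $v$-loops.}
We use the following classical fact~\cite[Proposition~2.3]{FM}: \emph{an
orientation-preserving homeomorphism of the sphere that fixes each of three
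given points is isotopic to the identity through homeomorphisms fixing these
points.}

Fix an equator $E_0$. Let $\ell$ be a $v$-loop with fewer than $k$
self-intersections, which we may take in general position. By
Proposition~\ref{prop:cost} with $N=1$, it has a code of cost at most
$76\sqrt{k}$ for some equator $E$. The Schoenflies theorem provides an
orientation-preserving homeomorphism $\varphi$ of the sphere that fixes each
obstacle and maps $E$ onto $E_0$. The loop $\varphi\circ\ell$ has the same code
with respect to $E_0$, and it is homotopic to $\ell$ by the fact above.
Lemma~\ref{lem:count}, applied to $E_0$, leaves at most $4e^{228\sqrt{k}}$
possibilities for the homotopy class of~$\ell$.

\paragraph{The case of $x$-loops.}
Take $N$ loops as in the definition of $f(2,k)$. Altogether they have at most
$kN^2$ intersections and self-intersections. If a loop passes through $x$ at
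$j$ times in $(0,1)$, then $\binom j2<k$, and so $j\le k$. There are $2N$ ends
at $x$, so the perturbation of Section~\ref{ss:general} creates at most
$kN\cdot2N$ extra crossings. The perturbed family thus has at most $3kN^2$
crossings.

By Proposition~\ref{prop:cost}, for some equator the loops have codes of
average cost at most $76\sqrt{3k}$. At least $N/2$ of the loops therefore have
a code of cost at most $152\sqrt{3k}$. They are pairwise non-homotopic, so
Lemma~\ref{lem:count} gives $N\le8e^{456\sqrt{3k}}$. \qed

\section{Proof of Proposition~\ref{prop:cost}}\label{sec:prop}

Fix the family of loops and put $T:=N\sqrt{k}\ge1$.

\subsection{A shortest equator}

In this section, \emph{paths} are piecewise smooth. Their interiors avoid the
obstacles, the base point and the crossings of the family, and meet the loops
transversally and finitely often. The \emph{length} of a path is the number of
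times its interior crosses the loops. A point is \emph{free} if it is not an
obstacle and lies on no loop. If each of $y,z$ is a free point or an obstacle,
let $d(y,z)$ be the minimum length of a path between them. Concatenating paths
shows that $d(y,z)\le d(y,w)+d(w,z)$ for every free point $w$.

\begin{lemma}\label{lem:equator}
There is an equator in which every gap is a shortest path between its ends.
\end{lemma}

\begin{proof}
Join each pair of obstacles by a shortest path, so that the interiors of the
three paths meet themselves and each other only in finitely many free
transversal double points. Make the number of these points as small as
possible, and suppose that $z$ is one of them.

If a path crosses itself at $z$, delete its part between the two visits to $z$.
If two different paths cross at $z$, they have a common end $p$. Exchange their
parts from $p$ to $z$, and pull the new paths apart at $z$. In both cases the
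total length does not grow, so we again have three shortest paths, now with
fewer double points. This is a contradiction. Hence the three paths form a
simple closed curve. \qed
\end{proof}

We use this equator from now on. Wherever a loop crosses a gap, place a
\emph{mark} on the gap just to the left of that loop. The marks are distinct
free points, and the marks of a loop correspond to the letters of its word.

Consider the gap with ends $p$ and $q$. As it is a shortest path, every mark
$y$ on it satisfies
\begin{equation}\label{eq:gap}
  d(p,y)+d(y,q)=d(p,q).
\end{equation}
The loops cut the gap into intervals, on which $d(p,\cdot)$ equals
$0,1,2,\dots$ in turn. An interval contains at most one mark near each of its
ends. Therefore
\begin{equation}\label{eq:two}
  \text{at most two marks on this gap are at any given distance from $p$.}
\end{equation}

\subsection{Owners and blocks}

We surround the obstacles by three mutually tangent balls. For an obstacle $p$,
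let $q,q'$ be the other two, and take as radius the Gromov product
$\rho_p:=\frac12\bigl(d(p,q)+d(p,q')-d(q,q')\bigr)$. Then
\begin{equation}\label{eq:tangent}
  \rho_p+\rho_q=d(p,q)\qquad\text{for all obstacles }p\ne q.
\end{equation}
By \eqref{eq:gap} and \eqref{eq:tangent}, the gap containing a mark $y$ has an
end $p$ with $d(p,y)\le\rho_p$. Choose one such end and call it the
\emph{owner} of $y$.

Split the sequence of marks of each loop into \emph{blocks}, the maximal runs
of consecutive marks with the same owner. The marks of a block $B$ lie on the
two gaps incident to its owner, so they spell a word in two letters.
Cancellations turn this word into an alternating word with at most $|B|$
letters, or into the empty word, which we discard. This gives every loop a
code, and it suffices to prove that
\begin{equation}\label{eq:goal}
  \sum_B\bigl(1+\ln|B|\bigr)\le76T,
\end{equation}
where $B$ ranges over the blocks of all the loops.

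\subsection{The cost of the blocks}

Fix a free point $o$ very close to the base point. The \emph{shadow} of a loop
is a path that starts at $o$, turns around the base point to the left side of
the beginning of the loop, and then follows the loop closely on its left,
visiting its marks in order. The initial turn crosses at most $2N$ ends of
loops. Apart from these turns, the shadows meet the loops only next to the
crossings of the family, twice for each crossing. So their total length is at
most $2N^2+2kN^2\le4T^2$.

Cut each shadow at the last mark of each of its blocks. Every block $B$
receives a piece that contains all its marks and starts either at $o$ or at the
last mark of the preceding block. If $\lambda(B)$ denotes the length of this
piece, then
\begin{equation}\label{eq:lambda}
  \sum_B\lambda(B)\le4T^2 .
\end{equation}

A short piece stays near the boundary of its owner's ball or near $o$, and few
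marks lie there. To express this, define the \emph{depth} of a mark $y$ with
owner $p$ as the nonnegative integer
\[
  h(y):=\min\bigl\{\lfloor\rho_p\rfloor-d(p,y),\ |d(p,o)-d(p,y)|\bigr\}.
\]

\begin{lemma}\label{lem:depth}
\textup{(i)} Every mark $y$ of a block $B$ satisfies $h(y)\le\lambda(B)$.

\noindent\textup{(ii)} For each integer $s\ge0$, at most $36$ marks have
depth $s$.
\end{lemma}

\begin{proof}
(i) Let $p$ be the owner of $y$. If $B$ is the first block of its loop, then
$|d(p,o)-d(p,y)|\le d(o,y)\le\lambda(B)$. Otherwise the piece of $B$ starts at
a mark $z$ with an owner $q\ne p$, and
\[
  \rho_p+\rho_q=d(p,q)\le d(p,y)+d(y,z)+d(z,q)\le d(p,y)+\lambda(B)+\rho_q .
\]
Hence $\rho_p-d(p,y)\le\lambda(B)$.

(ii) For a mark $y$ of depth $s$ there are three choices of the owner $p$ and
two choices of a gap incident to $p$. The distance $d(p,y)$ is one of the three
numbers $\lfloor\rho_p\rfloor-s$ and $d(p,o)\pm s$. By \eqref{eq:two}, each
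combination occurs for at most two marks. \qed
\end{proof}

Apply the inequality $1+\ln t\le t$ to $t=|B|e^{-\lambda(B)/T}$. Together with
Lemma~\ref{lem:depth}(i), it gives
\[
  1+\ln|B|\le\frac{\lambda(B)}{T}+|B|e^{-\lambda(B)/T}
  \le\frac{\lambda(B)}{T}+\sum_{y\in B}e^{-h(y)/T}.
\]
Summing over all blocks and using \eqref{eq:lambda} and
Lemma~\ref{lem:depth}(ii), we obtain
\[
  \sum_B\bigl(1+\ln|B|\bigr)\le4T+36\sum_{s\ge0}e^{-s/T}
  \le4T+36(1+T)\le76T .
\]
This is \eqref{eq:goal}, and Proposition~\ref{prop:cost} follows. \qed

\end{document}
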